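\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\tC{\widetilde{\mathbb C}^*}
\def\ii{{\mathrm i}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\vr{\varrho}
\def\br#1{\langle #1\rangle}

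\title{On the confluence of convergent $q$-series:\\ complex $q$ and singular directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Vizio and Zhang obtained the Borel sum of a generic Gevrey series as a limit of convergent $q$-series, for real $q\to1^-$. We describe these $q$-series when $q$ tends to $1$ in any Stolz angle of the unit disc, for linear equations with an arbitrary Newton polygon. Each level is summed in its own rotated direction. As a result, confluence to the Borel sum holds in a logarithmic cusp, which cannot be enlarged, and it fails along every non-real spiral. We also describe the $q$-series on the singular directions: when the characteristic roots are simple, it is an explicit average of the lateral sums, up to an error of optimal order.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

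Let $\delta=x\frac d{dx}$ and let $L$ be a linear differential operator with analytic coefficients and an irregular singularity at $0$. A power series solution $\hat y$ of $Ly=0$ diverges in general. One gets actual solutions from it by Borel summation or, if the Newton polygon has several positive slopes, by multisummation (\emph{cf.} \cite{MR,Bal}). Now replace $\delta$ by
$$
\delta_qy(x)=\frac{y(qx)-y(x)}{q-1}\,,\qquad |q|<1\,.
$$
The divergence disappears: a power series solution of the new equation defines a meromorphic function $y_q$ in a fixed disc. For instance, the Euler series $\sum(-1)^mm!\,x^{m+1}$ becomes
$$
\cE_q(x)=\sum_{m\ge0}(-1)^m[1][2]\cdots[m]\,x^{m+1},\qquad [s]=\frac{1-q^s}{1-q}\,.
$$
Di Vizio and Zhang \cite[Thm.~2.6]{DVZ} proved that $y_q$ tends to the Borel sum of $\hat y$ for real $q\to1^-$. They assume that the $q$-Borel transforms of order one satisfy equations that are fuchsian at $0$ and $\infty$, and non resonant at $\infty$, with a continuous Jordan form.

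Their theorem leaves two questions open. The first concerns non-real $q$, which Sauloy's fuchsian theory \cite{Sau} allows to tend to $1$ along any logarithmic spiral. The second concerns the singular directions. Since $y_q$ is single valued, it must pass from one lateral sum to the other across each of them, and one would like to know how.

\begin{center}$\ast\ast\ast$\end{center}

We write $q=e^{-h}$, with $|\arg h|\le\theta_0<\pi/2$. The answer to the first question is governed by
$$
\tau=\tan(\arg h)\,\ln\frac1{|h|}\,.
$$
Let $L_q$ be a deformation of $L$ that preserves its Newton polygon, and let $\eta\ge|h|$ measure the size of the deformation; for a Lipschitz family $\eta=O(|h|)$. No fuchsian or non-resonance condition is imposed (\emph{cf.} Assumption \ref{ass}).

For each positive slope $k$, the singular points in the Borel plane of order $k$ lie on finitely many circles. Choosing the argument $\vt_c$ at which each circle $c$ is crossed determines a solution $\cS^\vt\hat y$ of $L$. It is the multisum in the direction $d$ when all the $\vt_c$ equal $d$. The $q$-spiral through a point $x$ makes such a choice, namely
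$$
\vt_c(q,x)=\arg x-\tau/k+O(\arg h)\,.
$$
Our main result is the following (\emph{cf.} Theorem \ref{thm:main} below).

\begin{thmintro}
There exists $\beta\ge0$ such that, locally uniformly in $x\neq0$,
$$
y_q(x)=\cS^{\vt(q,x)}\hat y(x)+O\big(\eta\,e^{\beta|\tau|}\big)\,,
$$
as long as the $\vt_c(q,x)$ stay away from the arguments of the singular points. Suppose that some of them approach singular points that are simple characteristic roots. Then the estimate still holds, with an extra factor $1+|p_c|$ in the error for each of them, provided that one averages over the two ways of passing each point with the weights
$$
p_c=\frac1{1-\exp\big(2\pi\ii\log(x/x_c)/h\big)}\qquad\text{and}\qquad1-p_c\,.
$$
Here $x_c$ is the origin of the corresponding spiral of poles.
\end{thmintro}

For complex $q$ we deduce (\emph{cf.} Corollaries \ref{cor:euler}, \ref{cor:tau} and \ref{cor:spiral}):

\begin{corintro}
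If $\tau\to\tau_0\in\R$, then, off finitely many rays, $y_q$ tends to the solution obtained by summing each level $k$ in the direction $\arg x-\tau_0/k$. In particular $y_q$ tends to the multisum in the direction $\arg x$ if
$$
\operatorname{Im}q=o\Big(\frac{|1-q|}{\ln(1/|1-q|)}\Big)\,.
$$
For the Euler series this condition is also necessary. If $\hat y$ diverges and the family is holomorphic in $q$, then along a non-real spiral $y_q$ converges uniformly on no open set.
\end{corintro}

On a singular direction the result is new even for real $q$ (\emph{cf.} Corollary \ref{cor:stokes}):

\begin{corintro}
Let $q$ be real and let the ray $\arg x=d$ carry a single characteristic root, which is simple. Halfway between two consecutive points of the spiral of poles, $y_q$ tends to the half sum of the lateral sums $\cS^{d\pm}\hat y$. The residues of $\frac{2\pi\ii}h\,y_q\frac{dx}x$ tend to the Stokes jump $\cS^{d-}\hat y-\cS^{d+}\hat y$.
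\end{corintro}

All these statements come from an exact factorization of $y_q$ into connection matrices, one for each circle. It holds with no condition on the roots (\emph{cf.} \eqref{eq:exact}).

\begin{center}$\ast\ast\ast$\end{center}

We close with the relation to earlier work and with what is not done here.
\begin{trivlist}
\item 1. Besides \cite{DVZ}, confluence at an irregular point was studied by Zhang \cite{Zha} for a hypergeometric equation and by Dreyfus \cite{Dr1,Dr2} for several slopes. Dreyfus takes a real $q>1$, so that the $q$-series diverge. Explicit $q$-Stokes data for divergent series are computed in \cite{LMX,MO}. The idea of a $q$-periodic matrix whose limit jumps across the spirals of poles is Sauloy's \cite{Sau}, and the modular variable $\exp(2\pi\ii\log x/h)$ is already used in \cite{DVZ}. We construct Floquet solutions by the method of Hill and von Koch \cite{Koc}, in weighted spaces modelled on those of Ramis \cite{Ram}. Weighted averages of lateral continuations go back to \'Ecalle (\emph{cf.} \cite{EM}).
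\item 2. We do not treat nonlinear equations, nor a tangential approach of $q$ to $1$. The averaging formula is false at a multiple root (Remark \ref{rmk:sharp}); there we obtain the limits on both sides and the sum of the residues. When $\eta e^{\beta|\tau|}$ is not small, the precise statement is the exact factorization.
\end{trivlist}

\section{The convergent $q$-Euler series for complex $q$}\label{sec:euler}

Throughout the paper $h$ is small, $\theta=\arg h$ satisfies $|\theta|\le\theta_0<\pi/2$, and we set $q^s=e^{-hs}$ and $\ve=1-q$. We denote by $\tC$ the Riemann surface of the logarithm.

The function $\cE_q$ satisfies $x\delta_qy+y=x$, and its poles lie on the half spiral $-\ve q^{-\N}$. This spiral starts at a distance about $|h|$ from $0$ and turns by an angle about $\tau$ before it reaches the unit circle. Let $\cE$ be the continuation to $\tC$ of $\int_0^\infty e^{-\xi/x}\frac{d\xi}{1+\xi}$, so that $\cE(xe^{2\pi\ii})=\cE(x)+2\pi\ii e^{1/x}$. The following case of the main theorem is deduced from it in \S\ref{subsec:appl}.

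\begin{prop}\label{prop:euler}
For $x\in\C^*$, choose the determination of $\log x$ for which $\arg x-\theta+\tan\theta\ln|h/x|$ belongs to $[0,2\pi)$. Set $z=\exp\big(\frac{2\pi\ii}h(\log x-\log\ve-\pi\ii)\big)$. Then for every $\beta>0$, uniformly on the compacts of $\C^*$,
$$
\cE_q(x)=\cE(x)-\frac{2\pi\ii}{1-z}\,e^{1/x}+O\Big(|h|e^{\beta|\tau|}\big(1+|1-z|^{-1}\big)\Big)\,.
$$
\end{prop}

\begin{cor}\label{cor:euler}
Along a sequence $q\to1$, the functions $\cE_q$ converge to the principal branch of $\cE$, uniformly on the compacts of $\C\smallsetminus\R^-$, if and only if $\tau\to0$. If $|\tau|\to\infty$, they are unbounded on every open set.
\end{cor}

\begin{proof}
For small $\beta$ we have $|h|e^{\beta|\tau|}\to0$. If $\tau\to\tau_0\in\R$, then off one ray the limit is the branch of $\cE$ with $|\arg x-\tau_0|<\pi$. It differs from the principal branch on an open sector unless $\tau_0=0$. In general the chosen determination satisfies $\arg x=\tau+O(1)$. Hence $\cE_q(x)=\ii\tau e^{1/x}+O(1)$ at the points where $z<0$, and any disc contains such points once $h$ is small.
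\end{proof}

\begin{rmk}\label{rmk:sharp}
The order $|h|$ of the error is optimal. Indeed $\delta_q=\delta-\frac h2(\delta^2-\delta)+O(h^2)$, so that $\cE_q=\cE+o(h)$ on an open set would imply $(\delta^2-\delta)\cE=0$.

Next, $x\cE_q'(x)$ solves $(x\delta_q+1)^2y=x$, whose characteristic root is double. Let $q$ be real and apply Cauchy's inequality to the proposition on a disc of radius $h/4$ in the variable $\log x$. At the points where $z=-1$ we get $x\cE_q'(x)=-\pi^2e^{1/x}/h+O(1)$. This is unbounded, so the averaging formula fails for a multiple root.
\end{rmk}

\section{Confluence of the convergent solutions}

\subsection{Definition of the sums}

Let $\cQ$ be a set of values of $q$ as above, accumulating at $1$. We put $\delta_1=\delta$, and $[s]=s$ if $q=1$. For $q\in\cQ\cup\{1\}$ we consider
$$
L_q=\sum_{j=0}^na_j(q,x)\,\delta_q^j=\sum_{i,j}a_{ij}(q)\,x^i\delta_q^j\,.
$$
Its Newton polygon is the convex hull of the sets $\{(j',i'):0\le j'\le j,\ i'\ge i\}$ for which $a_{ij}(q)\ne0$.

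\begin{assumption}\label{ass}
\begin{enumerate}
\item The $a_j(q,\cdot)$ are holomorphic on $|x|\le R$ and tend uniformly to $a_j(1,\cdot)$. Moreover $a_n(1,x)\neq0$ for $0<|x|\le R$.
\item The Newton polygon does not depend on $q\in\cQ\cup\{1\}$. Its positive slopes are $k_1<\dots<k_r$, with $r\ge1$.
\item The series $\hat y_q=\sum_{m\ge0}y_m(q)x^m$ satisfy $L_q\hat y_q=0$ and tend coefficientwise to $\hat y=\hat y_1$.
\end{enumerate}
\end{assumption}

After division by a power of $x$, the lowest ordinate of the polygon is $0$. Let $m_0\ge0$ be an upper bound for the integer roots of $\sum_ja_{0j}(1)s^j$, and set
$$
\eta=|h|+\sum_j\max_{|x|\le R}|a_j(q,x)-a_j(1,x)|+\sum_{m\le m_0}|y_m(q)-y_m(1)|\,.
$$
By the recurrence for the coefficients, $y_m(q)=y_m(1)+O(\eta)$ for each fixed $m$.

For a positive slope $k$, let $w$ be the minimum of $i-kj$ on the polygon, and let
$$
\chi_k(\xi)=\sum_{i-kj=w}a_{ij}(1)\,\xi^i\,.
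$$
By a \emph{root} we always mean a nonzero root of some $\chi_k$. A \emph{circle} is a pair $(k,\vr)$ such that $\chi_k$ has a root of modulus $\vr$. We number the circles $(k(c),\vr_c)$, $c=1,\dots,N$, in lexicographic order. A \emph{gate} of a circle is a real number that is not an argument of a root on this circle.

With $\sigma_qy(x)=y(qx)$, write $L_q=\sum_jb_j(q,x)\sigma_q^j$ and $b=b_0=\sum_j\ve^{-j}a_j$. As $q\to1$,
$$
\ve^{-w/k}b(q,\ve^{1/k}\xi)\to\chi_k(\xi)\qquad\text{and}\qquad\ve^nb(q,x)\to a_n(1,x)\,.
$$
The number of roots is the order of $a_n$ at $0$. So the zeros of $b$ in the disc are the points $h^{1/k}(\xi+o(1))$, where $\xi$ runs through the roots, counted with multiplicity. The equation continues any solution meromorphically outwards. New poles can appear only on the half spirals issued from these zeros.

A \emph{Floquet series} is a finite sum of formal expressions $x^\alpha(\log x)^j\sum_{m\in\Z}c_mx^m$. The Borel transform of order $k$ acts on it termwise by
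$$
\cB_k\,x^s=\frac{\xi^s}{k^{s/k}\,\Gamma(1+s/k)}\,,
$$
the terms with logarithms being derivatives with respect to $s$. A function on an annulus of $\tC$ has at most one convergent Floquet expansion. Moreover, for given $s$, the denominator of $\cB_kx^{s+l}$ is finite for large $l$. Hence $f$ is determined by the transforms $\cB_k(x^lf)$, $l$ large.

\begin{prop}\label{prop:sums}
Let $\vt=(\vt_1,\dots,\vt_N)$ be a choice of gates. There are unique Floquet series $f_0=\hat y,f_1,\dots,f_N$ with the following property, in which $k=k(c)$. The series $\cB_k(x^lf_{c-1})$, $l\ge0$, converge on an annulus between the circle $c$ and the preceding circle of slope $k$ (or $0$). Their continuations across the circle $c$ at the argument $\vt_c$ are the sums of the series $\cB_k(x^lf_c)$, on an annulus before the next circle of slope $k$ (or $\infty$).

The series $f_N$ converges for small $x$ and defines a solution $\cS^\vt\hat y$ of $L_1$. Moreover:
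\begin{enumerate}
\item If all the $\vt_c$ equal $d$, then $\cS^\vt\hat y$ is the multisum $\cS^d\hat y$ in the direction $d$.
\item If $r=1$, then for small $x$ it is the Laplace integral of $\cB_{k_1}\hat y$ along a path that starts at $0$, crosses each circle once, at its gate, and ends in the direction $\arg x$.
\end{enumerate}
\end{prop}

Uniqueness has just been explained. Existence is proved in \S\ref{subsec:proof}, and the last two statements in Appendix \ref{app:acc}. The sum $\cS^\vt\hat y$ is locally constant in $\vt$, and by its definition it depends only on the differential data.

\subsection{Main result}

For $x\in\tC$ and $k=k(c)$, the spiral $h^{-1/k}xq^{\R}$ meets $|\xi|=\vr_c$ at the argument
\begin{equation}\label{eq:gate}
\vt_c(q,x)=\arg x-\frac\theta k+\tan\theta\,\ln\frac{\vr_c|h|^{1/k}}{|x|}=\arg x-\frac\tau k+O(\theta)\,.
\end{equation}
Fix $\kappa>0$ smaller than half the distance between any two arguments of roots on the same circle. We call the circle $c$ \emph{active} at $(q,x)$ if $|\vt_c(q,x)-\arg\xi_c|<\kappa$ for some point $\xi_c\in\tC$ lying over one of its roots. If this root is simple, there is a unique $x_c=h^{1/k}\xi_c(1+o(1))\in\tC$ lying over a zero of $b$, and we set
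$$
z_c=\exp\Big(\frac{2\pi\ii}h(\log x-\log x_c)\Big),\qquad p_c=\frac1{1-z_c}\,.
$$
Let $I$ be the set of active circles. For $J\subset I$, define gates $\vt^J$ as follows: $\vt_c^J$ equals $\arg\xi_c+\kappa$ if $c\in J$, $\arg\xi_c-\kappa$ if $c\in I\smallsetminus J$, and $\vt_c(q,x)$ if $c\notin I$.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, for $q\in\cQ$ close to $1$, the series $\hat y_q$ converges and extends to a meromorphic function $y_q$ on $|x|<R$. There exists $\beta\ge0$ with the following property. Let $x$ vary in a compact subset of $\tC$ lying over $|x|<R$. Whenever the roots $\xi_c$, $c\in I$, are simple,
$$
y_q(x)=\sum_{J\subset I}\ \prod_{c\in J}p_c\prod_{c\in I\smallsetminus J}(1-p_c)\ \cS^{\vt^J}\hat y(x)+O\Big(\eta\,e^{\beta|\tau|}\prod_{c\in I}(1+|p_c|)\Big)\,,
$$
uniformly in $(q,x)$. If $I$ is empty there is no condition on the roots, and the sum reduces to $\cS^{\vt(q,x)}\hat y(x)$.

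If $r=1$, one can take any $\beta$ such that $2\pi k_1\beta>\big|\ln|\lambda|\big|$ for all the eigenvalues $\lambda$ of the monodromy of $L_1$ around $0$.
\end{thm}

\begin{rmk}
Inhomogeneous equations $L_q\hat y_q=g_q$, with $g_q\to g_1$ uniformly, reduce to this case. Fix $m>m_0$ and replace the terms of degree $\le m$ of $\hat y_q$ by $x^m$. The right hand side becomes $x^mu_q$, with $u_q\to u_1$ and $u_1(0)\ne0$. On a smaller disc, $(\delta_q-[m])u_q^{-1}L_q$ satisfies Assumption \ref{ass}, with the same positive slopes, roots and zeros of $b$.
\end{rmk}

\subsection{Applications}\label{subsec:appl}

If $\tau$ is bounded then $\theta\to0$, and \eqref{eq:gate} gives:

\begin{cor}\label{cor:tau}
Suppose that $\tau\to\tau_0\in\R$, and set $\vt_c=\arg x-\tau_0/k(c)$. Then $y_q(x)=\cS^\vt\hat y(x)+O(\eta)$ on every compact set on which all the $\vt_c$ are gates. If $\tau_0=0$, the limit is the multisum in the direction $\arg x$.
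\end{cor}

\paragraph{The setting of Di Vizio and Zhang.}
In \cite{DVZ} the series $\phi=\sum y_{m+1}(q)\xi^m/([1]\cdots[m])$ satisfies $\sum_{j\le\mu}A_j(q,\xi)\delta_q^j\phi=0$. The $A_j$ are polynomials, $A_\mu(q,0)\ne0$, and $\deg A_j\le\deg A_\mu=e$. We may assume $e>0$, since otherwise $\phi$ is a polynomial. Then $\hat y_q\in x\C[[x]]$ is annihilated by
$$
L_q=\sum_jA_j(q,x\delta_q)\,q^{-j}(\delta_q-1)^j\,.
$$
The polygon has vertices $(\mu,0)$ and $(\mu+e,e)$, we have $\chi_1=A_\mu(1,\cdot)$, and $R$ is arbitrary. So Theorem \ref{thm:main} applies, without their non-resonance and Jordan form hypotheses. For real $q$ it gives back their limit off the rays through the roots.

Note that \cite[Thm.~2.6]{DVZ} is stated on the whole half plane $|\arg x-d|<\pi/2$. The Euler series with $d=3\pi/4$ shows that it must be restricted when this half plane contains a singular ray.

\begin{proof}[Proof of Proposition \ref{prop:euler}]
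The series $\cE_q$ is annihilated by $(\delta_q-1)(x\delta_q+1)=qx\delta_q^2+\delta_q-1$. Here $\chi_1=1+\xi$, the only zero of $b$ is $-\ve$, and $\eta=O(|h|)$. The monodromy is unipotent, so every $\beta>0$ is allowed. By Proposition \ref{prop:sums}, $\cS^\vt\hat y(x)=\cE(xe^{-2\pi\ii m})$ for $|\vt-2\pi m|<\pi$. The theorem gives the formula; when the circle is not active, $1/(1-z)$ is exponentially close to $0$ or $1$.
\end{proof}

\paragraph{Singular directions.}
For real $q$ we have $\tau=0$ and $\vt_c=\arg x$.

\begin{cor}\label{cor:stokes}
Let $q$ be real. Suppose that exactly one root has argument $d$, that it is simple, and that it lies on the circle $c$. Then, locally uniformly near the ray $\arg x=d$,
$$
y_q=\cS^{d-}\hat y+\frac{\cS^{d+}\hat y-\cS^{d-}\hat y}{1-z_c}+O\big(\eta(1+|p_c|)\big)\,.
$$
Where $z_c=-1$, the main term is the half sum of the lateral sums. Where $z_c=1$, the residue of $y_q\,dx/x$ is $\frac h{2\pi\ii}\big(\cS^{d-}\hat y-\cS^{d+}\hat y+O(\eta)\big)$.
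\end{cor}

The residue is obtained by integrating over a circle of radius $h/4$ in the variable $\log x$.

\paragraph{Non-real spirals.}
\begin{cor}\label{cor:spiral}
Suppose that $\cQ$ is the whole sector, that the $a_j(q,x)$ and $y_m(q)$ are holomorphic in its interior, and that $\hat y$ diverges. Let $0<|\theta|<\theta_0$. Then every nonempty open subset of the disc contains a pole of $y_q$ for arbitrarily small $h\in e^{\ii\theta}\R^+$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:floquet}(c) below and the equation, $y_q(x)$ is meromorphic in $(q,x)$ and holomorphic near $x=0$. By part (e) of that proposition, its polar set is not empty. If a polar component $Z$ is not contained in $\{b=0\}$, the equation shows that one of $qZ,\dots,q^nZ$ is polar too. Iterating, we find that an irreducible component of $\{b=0\}$ is polar.

This component is a finite branched cover of the sector. By connectedness, $x=h^{1/k}(\xi+o(1))$ on it, for a fixed slope and a fixed root. So, for $q$ outside a discrete set, $y_q$ has a pole $x_0$ of this form.

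The coefficient $b_n=(-\ve)^{-n}a_n$ has no zero in the punctured disc. Hence any $n$ consecutive points of $x_0q^{-\N}$ in the disc include a pole; otherwise the equation would make $y_q$ holomorphic at $x_0$. This half spiral meets a given circle $|x|=\mathrm{const}$ at the argument $\tau/k+\mathrm{const}+o(1)$. As $\tau$ tends continuously to $\pm\infty$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

The substitution $x=\tilde x^\nu$, $h=\nu\tilde h$ turns $\delta_q$ into $\delta_{\tilde q}/[\nu]_{\tilde q}$. It multiplies the slopes by $\nu$, divides the gates by $\nu$, and changes neither the $p_c$ nor the sums. So from now on \emph{the slopes are integers}. We always take $q$ close enough to $1$. Constants do not depend on $q$, unless they are written $C_q$. An \emph{orbit} is a set $xq^\Z\subset\tC$.

\subsubsection*{The $q$-Borel transform}

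Fix a slope $k$. With $(a;Q)_m=\prod_{0\le j<m}(1-aQ^j)$, set
$$
G_q(s)=\ve^{-s/k}\frac{(q^k;q^k)_\infty}{(q^{s+k};q^k)_\infty}\,,\qquad G_1(s)=k^{s/k}\Gamma(1+s/k)\,.
$$
Then $G_q(s)=[s]G_q(s-k)$. We define $\cB$ on Floquet series by $\cB x^s=\xi^s/G_q(s)$, so that $\cB=\cB_k$ when $q=1$. For $q\ne1$, Euler's expansion of $(q^{s+k};q^k)_\infty$ shows that on each power of $x$ it agrees with
\begin{equation}\label{eq:orbit}
\cB f(\xi)=\sum_{m\ge0}\gamma_m\,f(\ve^{1/k}\xi q^m),\qquad\gamma_m=\frac{(-1)^mq^{km(m+1)/2}}{(q^k;q^k)_\infty(q^k;q^k)_m}\,.
\end{equation}
This formula involves only the values of $f$ on one orbit. We say that $f$ is \emph{of type $(k,\rho)$} on this orbit if
$$
f(\ve^{1/k}\xi q^m)=O\big(|\rho/\xi|^{km}\,|q|^{-km(m-1)/2}\big)\qquad(m\to+\infty)\,.
$$
The condition does not depend on the base point $\xi$, and it makes \eqref{eq:orbit} converge for $|\xi|>\rho$. For both definitions of $\cB$ we have
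\begin{equation}\label{eq:rules}
\cB\delta_q=\delta_q\cB,\qquad\delta_q\cB(x^kf)=\xi^k\cB f\,.
\end{equation}
For \eqref{eq:orbit}, the second rule is the identity $(\gamma_m-\gamma_{m-1})q^{km}=\gamma_m$.

Write $\chi_k(\xi)=\xi^wP_k(\xi^k)$. For $1\le c\le N$, let $\nu_c$ be the number of zeros of $P_{k(c)}$ in $|X|\le\vr_c^{k(c)}$, including $X=0$ and counting multiplicities. Thus $\nu_N=n$. The next proposition is proved in Appendix \ref{app:floquet}.

\begin{prop}\label{prop:floquet}
Set $F_0(q)=\hat y_q$ and $M_0=1$. For $1\le c\le N$ there are rows $F_c(q)$ of $\nu_c$ linearly independent Floquet series solutions of $L_q$, and radii $\vr_c^-<\vr_c<\vr_c^+$ enclosing no other circle of slope $k=k(c)$, with the following properties. In (b) and (c), either $f$ is an entry of $F_{c-1}$ and $\vr=\vr_c^-$, or $f$ is an entry of $F_c$ and $\vr=\vr_c^+$.
\begin{enumerate}
\item[(a)] $F_c(q,xe^{2\pi\ii})=F_c(q,x)M_c(q)$ for an invertible constant matrix $M_c(q)$.
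\item[(b)] The series $\cB(x^lf)$, $l\ge0$, converge absolutely for $|\xi|$ near $\vr$. For bounded $\arg\xi$ they are $O((R/4)^l)$, and they differ from their values at $q=1$ by $O(\eta(R/4)^l)$.
\item[(c)] There are $\vr'<\vr<\vr''$ such that, for $q\ne1$, the series $f$ converges absolutely on $0<|x|<|\ve|^{1/k}\vr''$ and the series of absolute values is of type $(k,\vr')$, locally uniformly. In particular the two definitions of $\cB(x^lf)$ agree for $|\xi|$ near $\vr$.
\item[(d)] $F_N(q)$ converges on a fixed punctured disc, and $F_N(q)=F_N(1)+O(\eta)$ on the compacts of $\tC$ lying over it.
\item[(e)] If $\hat y_q$ converges on $|x|<R$ for a sequence $q\to1$, then $\hat y$ converges.
\end{enumerate}
\end{prop}

\subsubsection*{A system in the Borel plane}

Let $V$ be the Banach space of sequences $(\psi_l)_{l\ge k}$ with $\sup|\psi_l|(4/R)^l<\infty$, and put $\Psi[f]=(\cB(x^lf))_{l\ge k}$.

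\begin{lemma}\label{lem:system}
Near any compact subset of $\C^*$ free of roots of $\chi_k$, there are bounded operators $\cA(q,\xi)=\cA(1,\xi)+O(\eta)$ on $V$, holomorphic in $\xi$, such that
$$
\delta_q\Psi[f]=\cA(q,\xi)\Psi[f]\,.
$$
This holds for $q=1$ and $f$ as in Proposition \ref{prop:floquet}(b). It also holds for $q\ne1$ and any solution $f$ on an orbit that is of type $(k,\rho)$ with $\rho<|q\xi|$. The transforms $\cB(x^lf)$, $0\le l<k$, are linear forms in $\Psi[f]$, holomorphic in $\xi$.
\end{lemma}

\begin{proof}
Set $\psi_{l,j}=\cB(x^{l+kj}\delta_q^jf)$ and $\psi_l=\psi_{l,0}$. From \eqref{eq:rules} and $x^a\delta_q=q^{-a}(\delta_q-[a])x^a$ we get
$$
\psi_{l,j}=q^{-l-kj}\big(\xi^k\psi_{l,j-1}-[l+kj]\,\psi_{l+k,j-1}\big)\,.
$$
Hence $\psi_{l,j}=\sum_{m\le j}e_{ljm}(q)\,\xi^{k(j-m)}\psi_{l+km}$, where $e_{lj0}(1)=1$, $e_{ljm}(q)=O(2^l)$ and $e_{ljm}(q)-e_{ljm}(1)=O(|h|2^l)$.

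For $0\le l_0<k$, apply $\cB$ to $x^{l_0-w}L_qf=0$. All the sums converge absolutely, and we obtain
$$
\sum_{i,j}a_{ij}(q)\,\psi_{l_0+i-kj-w,\,j}=0\,.
$$
This relation involves only the $\psi_l$ with $l\ge l_0$. The coefficient of $\psi_{l_0}$ is $P_k(\xi^k)+O(\eta)$. That of $\psi_l$ is $O((2/R)^l)$ and differs from its value at $q=1$ by $O(\eta(2/R)^l)$. Solving these $k$ triangular equations expresses $\psi_0,\dots,\psi_{k-1}$ as bounded linear forms in $\Psi[f]$. The relations $\delta_q\psi_l=\xi^k\psi_{l-k}$, $l\ge k$, then give the system.
\end{proof}

We shall use the convergence of Euler's method, in the following form. Let $\delta_q\Psi=\cA(q,\xi)\Psi$ on a segment of an orbit that stays in a fixed compact set, on which $\cA(q,\xi)=\cA(1,\xi)+O(\eta)$. Let $\delta\Phi=\cA(1,\xi)\Phi$. If $e=\Psi-\Phi$ is $O(\eta)$ at the inner end of the segment, then it is $O(\eta)$ along all of it. Indeed,
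$$
e(\xi)=(1-\ve\cA(q,\xi))^{-1}\big(e(q\xi)+O(|h|\eta)\big)\,,
$$
and the segment has $O(1/|h|)$ points.

Applied to the companion system of $L_q$, this extends the estimate of Proposition \ref{prop:floquet}(d) to the compacts of $\tC$ lying over $|x|<R$. Note that $F_N(1)$ is a basis of solutions of $L_1$.

Let $|\xi|$ be near $\vr_c^+$. The map $\Psi[F_c](1,\xi):\C^{\nu_c}\to V$ is injective. Indeed, if $\Psi[f]$ vanishes at one point, it vanishes identically by Lemma \ref{lem:system}, and then $f=0$. By Proposition \ref{prop:floquet}(b), it follows that
\begin{equation}\label{eq:left}
\Psi[F_c](q,\xi)\text{ has a uniformly bounded left inverse for bounded }\arg\xi\,.
\end{equation}
Locally, this inverse can be chosen holomorphic in $\xi$. By (a), injectivity holds for every argument. Comparing the values at $\xi$ and $\xi e^{2\pi\ii}$ gives $M_c(q)=M_c(1)+O(\eta)$.

\subsubsection*{Connection matrices}

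The following count is of Poincar\'e--Perron type.

\begin{lemma}\label{lem:perron}
Let $q\neq1$, $k=k(c)$ and $\rho=\vr_c^+$. On any orbit, the germs at $0$ of solutions of type $(k,\rho)$ form a space of dimension at most $\nu_c$.
\end{lemma}

\begin{proof}
Let $x_m=\ve^{1/k}\xi q^m$. Write $f(x_m)=t_mg_m$, where $t_{m+1}/t_m=-\ve\rho^kx_m^{-k}$. Then $f$ is of type $(k,\rho)$ exactly when $g$ is bounded. We have $b_j=(-\ve)^{-j}a_{w+kj,j}(q)\,x^{w+kj}+O(x^{w+kj+1})$, where $a_{ij}=0$ for $i<0$. So, after division by $x_m^wt_m$, the coefficients of the recurrence for $g$ tend, as $m\to\infty$, to those of $\tilde P(\Sigma)$. Here $(\Sigma g)_m=g_{m+1}$ and
$$
\tilde P(X)=\sum_ja_{w+kj,j}(q)\,q^{-kj(j-1)/2}\rho^{kj}X^j\,.
$$
This polynomial is close to $P_k(\rho^kX)$. It therefore has $\nu_c$ zeros in $|X|<1$ and none on $|X|=1$.

On bounded sequences indexed by $m\ge m_1$, the operator $\Sigma-\lambda$ is invertible if $|\lambda|>1$, and onto with a kernel of dimension one if $|\lambda|<1$. So $\tilde P(\Sigma)$ is onto with a kernel of dimension $\nu_c$. The same holds for every operator close to it, and thus for the recurrence when $m_1$ is large.
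\end{proof}

\begin{prop}\label{prop:conn}
For $1\le c\le N$ and $q\ne1$ there is a unique meromorphic matrix $T_c(q,x)$ on $\tC$ such that $T_c(q,qx)=T_c(q,x)$ and $F_{c-1}=F_cT_c$ near $0$. It has the following properties.
\begin{enumerate}
\item $T_c(q,xe^{2\pi\ii})=M_c(q)^{-1}T_c(q,x)M_{c-1}(q)$. The poles of $T_c$ lie on the orbits of the zeros of $b$ attached to the circle $c$.
\item For each gate $\vt$ there is a constant matrix $T_c^\vt$ such that the continuation of $\cB_k(x^lF_{c-1}(1))$ through the gate is $\cB_k(x^lF_c(1))T_c^\vt$, for all $l\ge0$. If $\vt_c(q,x)$ is bounded and $c$ is not active, then $T_c(q,x)=T_c^{\vt_c(q,x)}+O(\eta)$.
\item Suppose that $\vt_c(q,x)$ is bounded, $c$ is active and $\xi_c$ is simple. Let $T_c^\pm$ correspond to the gates $\arg\xi_c\pm\kappa$. Then
$$
T_c(q,x)=p_cT_c^++(1-p_c)T_c^-+O\big(\eta(1+|p_c|)\big)\,.
$$
\end{enumerate}
\end{prop}

\begin{proof}
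Consider first an orbit lying over no zero of $b$. A solution that vanishes near $0$ on it vanishes on all of it. By the injectivity of $\Psi[F_c]$, the entries of $F_c$ therefore define independent germs on this orbit. By Lemma \ref{lem:perron} they form a basis of the germs of type $(k,\vr_c^+)$. The entries of $F_{c-1}$ are of that type, and this defines $T_c$ uniquely on the orbit.

Continue $F_{c-1}$ meromorphically, by the equation, to a radius slightly beyond $|\ve|^{1/k}\vr_c^+$. The only zeros of $b$ met on the way are those attached to the circle $c$. Formula \eqref{eq:orbit} gives
\begin{equation}\label{eq:state}
\Psi[F_{c-1}](q,\xi)=\Psi[F_c](q,\xi)\,T_c(q,\ve^{1/k}\xi)\qquad\text{for $|\xi|$ near $\vr_c^+$}\,.
\end{equation}
Applying a holomorphic left inverse, we see that $T_c$ is meromorphic and that its poles lie on the stated orbits. On an orbit through a single simple zero of this kind, they are at most simple. The monodromy relation follows from uniqueness. This proves 1.

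Now suppose that $c$ is not active and that $\vt_c$ is bounded. In the variable $\xi=x/\ve^{1/k}$, the orbit crosses the circle at the argument $\vt_c+O(h)$. Its part between the radii $\vr_c^-$ and $\vr_c^+$ stays in a fixed compact set free of roots. Let $\Phi$ be the continuation of $\Psi[F_{c-1}](1,\cdot)$ through the gate. By Proposition \ref{prop:floquet}(b,c), Lemma \ref{lem:system} and Euler's method, the left hand side of \eqref{eq:state} is $\Phi(\xi)+O(\eta)$. By \eqref{eq:left}, $T_c$ is then bounded, and
$$
\Phi(\xi)=\Psi[F_c](1,\xi)\,T_c+O(\eta)\,.
$$
Let $q\to1$ along a sequence for which $\xi$ and $T_c$ converge. We obtain a matrix $T_c^\vt$ such that $\Phi=\Psi[F_c](1,\cdot)T_c^\vt$ at one point. The two sides solve the same differential system, so they coincide identically. Using \eqref{eq:left} again gives $T_c=T_c^\vt+O(\eta)$. Since $\kappa$ is arbitrary, every gate is obtained in this way. The transforms with $l<k$ are covered by the last statement of Lemma \ref{lem:system}. This proves 2.

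For 3, note that
$$
\ln|z_c|=-\frac{2\pi\cos\theta}{|h|}\big(\vt_c(q,x)-\arg\xi_c+o(1)\big)\,.
$$
On the strip $|\vt_c-\arg\xi_c|\le\kappa$, the $q$-invariant matrix $T_c$ is thus a meromorphic function of $z_c$ on an annulus. Its only possible pole is a simple pole at $z_c=1$. On the inner boundary $p_c=1+O(h)$ and $T_c=T_c^++O(\eta)$. On the outer boundary $p_c=O(h)$ and $T_c=T_c^-+O(\eta)$. Write
$$
T_c-p_cT_c^+-(1-p_c)T_c^-=p_cB+H(z_c)\,,
$$
with $B$ constant and $H$ holomorphic. The left hand side is $O(\eta)$ on both boundary circles. The difference of its mean values on them is $B$, so $B=O(\eta)$. The maximum principle then gives $H=O(\eta)$.
\end{proof}

\begin{rmk}
At a root of any multiplicity, integrate $T_c\,dx/x$ around one period of the same strip. Part 2 shows that the sum of the residues in one period is $\frac h{2\pi\ii}(T_c^--T_c^++O(\eta))$.
\end{rmk}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
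The series $\hat y_q$ converges by Proposition \ref{prop:floquet}(c). Proposition \ref{prop:conn} gives the exact formula
\begin{equation}\label{eq:exact}
y_q(x)=F_N(q,x)\,T_N(q,x)\cdots T_1(q,x)
\end{equation}
near $0$, and the equation extends it to $|x|<R$. Part 2 of that proposition also proves the existence statement of Proposition \ref{prop:sums}, with $f_c=F_c(1)T_c^{\vt_c}\cdots T_1^{\vt_1}$. The definition of the $T_c^\vt$ shows that $T_c^{\vt+2\pi}=M_c(1)^{-1}T_c^\vt M_{c-1}(1)$.

Choose integers $m_c$ with $0\le\vt_c(q,x)-2\pi m_c<2\pi$, and set $T_c'=T_c(q,xe^{-2\pi\ii m_c})$. Then \eqref{eq:exact} becomes
$$
y_q(x)=F_N(q,x)\,M_N^{-m_N}\,T_N'\,M_{N-1}^{m_N-m_{N-1}}\,T_{N-1}'\cdots M_1^{m_2-m_1}\,T_1'\,.
$$
By \eqref{eq:gate}, with $k(N+1)=\infty$, the exponent of $M_c=M_c(q)$ is
$$
\frac\tau{2\pi}\Big(\frac1{k(c)}-\frac1{k(c+1)}\Big)+O(1)\,.
$$
It is bounded unless $c$ is the last circle of its slope. Let $\Lambda$ exceed the spectral radii of $M_c(1)^{\pm1}$ for these last circles. For them, Cauchy's formula with the resolvent gives
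$$
M_c(q)^m=O(\Lambda^{|m|}),\qquad M_c(q)^m-M_c(1)^m=O(\eta\Lambda^{|m|})\qquad(m\in\Z)\,.
$$
The absolute values of the exponents add up to $|\tau|/(2\pi k_1)+O(1)$. Replace $F_N$ and the $M_c$ by their values at $q=1$, and each $T_c'$ by its approximation from Proposition \ref{prop:conn}. The total error is the one in the theorem, with $\beta=\ln\Lambda/(2\pi k_1)$. Expanding the product gives the stated combination of the solutions
$$
F_N(1)\,T_N^{\vt_N^J}\cdots T_1^{\vt_1^J}=\cS^{\vt^J}\hat y\,.
$$
If $r=1$, the only last circle is $N$, and $M_N(1)$ is the monodromy of $L_1$.
\end{proof}

\appendix

\section{Floquet solutions}\label{app:floquet}

This appendix contains the proof of Proposition \ref{prop:floquet}.

\subsection{Elementary estimates}

Let $K$ be a large constant, to be chosen below, and let $h$ be small with respect to $K$. Set
$$
\br m=[m+\ii K],\qquad\omega_m=\min(|m+\ii K|,1/|h|)\ge K\,.
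$$
Powers of $\br m$ are defined by the continuous branch of $\log[s]$ on $\R+\ii K$ that tends to $\log s$ as $q\to1$. Within distance $\cos\theta_0$ of the double sector $\{\pm u:|\arg u|\le\theta_0\}$ we have $|e^u-1|\ge C^{-1}\min(|u|,1)$. Together with $[s+t]=[s]+q^s[t]$, this gives
\begin{equation}\label{eq:slow}
|\br m|\ge C^{-1}\omega_m,\qquad\frac{[m+\alpha]}{\br m}=1+O\Big(\frac{|\alpha-\ii K|}{\omega_m}\Big)\quad(|\alpha|\le2K)\,,
\end{equation}
with constants that depend only on $\theta_0$. In particular $\br{m+1}/\br m=1+O(1/\omega_m)$.

Let $\Pi_q$ be a product of $O(M)$ bounded powers of numbers $[s]$ with $|s|=O(M)$, where $M\ge1$. Then
\begin{equation}\label{eq:compare}
|\Pi_q-\Pi_1|\le C|h|M^2\max(|\Pi_q|,|\Pi_1|)\,.
\end{equation}
If $|h|M^2$ is small, this follows from $[s]/s=1+O(|h|M)$. Otherwise it is trivial.

Finally, $G_1(s)/G_q(s)=1+O(h)$ on compact sets. Indeed, put $\sigma=s/k$, $H=kh$ and $\varphi(u)=\log\frac{1-e^{-u}}u$. Comparing the infinite products, the logarithm of this quotient is
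$$
\sigma\log\frac k{[k]}+\sum_{m\ge1}\Big(\varphi((m+\sigma)H)-\varphi(mH)-\sigma\big(\varphi((m+1)H)-\varphi(mH)\big)\Big)\,.
$$
Near the sector we have $\varphi''(u)=O((1+|u|)^{-2})$. So the $m$-th term is $O(|h|^2(1+m|h|)^{-2})$, and the sum is $O(h)$.

\subsection{The equation as an infinite matrix}

Fix $c\in\{0,\dots,N\}$. Set $k_-=k(c)$ and $k_+=k(c+1)$, with $k(0)=k_1/2$ and $k(N+1)=\infty$. There are two cases.
\begin{itemize}
\item \emph{Vertex case}: $k_-<k_+$. Let $(\nu_c,i_c)$ be the vertex of the polygon between these slopes; this defines $\nu_0$ when $c=0$. We shall choose $\rho_-$ large and $\rho_+$ small, and we put $\lambda=2$.
\item \emph{Edge case}: $k_-=k_+=k$. Put $i_c=w+k\nu_c$. Choose $\rho_-<\rho_+$ and $\lambda>1$ with $\vr_c<\rho_-/\lambda$ and $\lambda\rho_+<\vr_{c+1}$.
\end{itemize}
With the sign $+$ for $m>0$ and the sign $-$ for $m\le0$, define
$$
\Omega(0)=1,\qquad\frac{\Omega(m)}{\Omega(m-1)}=\br m^{1/k_\pm},\qquad v(m)=\rho_\pm^m,\qquad v'(m)=\lambda^{|m|}v(m)\,.
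$$
Let $\ell^1(v)$ be the space of sequences with $\sum_{m\in\Z}|u_m|v(m)<\infty$. For $|\alpha|\le2K$, define a matrix $A_q(\alpha)$ by
$$
L_q\sum_m\Omega(m)u_mx^{\alpha+m}=x^{i_c}\sum_m\br m^{\nu_c}\Omega(m)\,(A_q(\alpha)u)_m\,x^{\alpha+m}\,.
$$
Put $d=i-i_c$. The monomial $a_{ij}x^i\delta_q^j$ contributes to column $m$ and row $m+d$ the entry
\begin{equation}\label{eq:entry}
a_{ij}(q)\,\frac{[m+\alpha]^j}{\br{m+d}^{\nu_c}}\,\frac{\Omega(m)}{\Omega(m+d)}\,.
\end{equation}
Its \emph{size} is its modulus multiplied by $v(m+d)/v(m)$. The norm of a matrix on $\ell^1(v)$ is at most the supremum over the columns of the sum of the sizes.

Let $S$ be the shift $(Su)_m=u_{m-1}$. Set $\cT=a_{i_c\nu_c}(1)$ in the vertex case, and $\cT=S^{-i_c}\chi_k(S)$ in the edge case. Then $\cT$ is invertible on $\ell^1(v)$ and on $\ell^1(v')$. In the edge case this is because $1/\chi_k$ has a Laurent expansion on $\vr_c<|\xi|<\vr_{c+1}$.

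\begin{lemma}\label{lem:dominant}
One can choose $\rho_\pm$ and $K$ so that the following holds.
\begin{enumerate}
\item $A_q(\alpha)$ is holomorphic in $\alpha$ and uniformly bounded on $\ell^1(v)$ and on $\ell^1(v')$.
\item In both spaces, the column $m$ of $A_q(\alpha)-\cT$ has norm at most $1/(2\|\cT^{-1}\|)$ whenever $|\alpha-\ii K|\le2\omega_m/K$.
\item $A_q(\alpha)-A_1(\alpha)=O(\eta)$ as an operator from $\ell^1(v')$ to $\ell^1(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $v$; the weight $v'$ has the same form. Under the condition in 2, we have $[m+\alpha]=\br m(1+O(1/K))$. Take $K$ so large that $|\br m|\ge1$ and $|\br{m+1}/\br m|^{\pm n}\le2$. Recall that $|a_{ij}|\le CR^{-i}$. Put $d_0=nk_r$, so that $d\ge-d_0$.

\emph{Vertex case.} For large $K$, the modulus of $v(l)\Omega(l-1)/(v(l-1)\Omega(l))$ lies between $\rho_-|\br l|^{-1/k_-}$ and $\rho_+|\br l|^{-1/k_+}$, for every $l$.
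\begin{itemize}
\item If $d>0$, the polygon gives $j-\nu_c\le\min(d,d_0)/k_+$. The first $\min(d,d_0)$ factors $|\br l|^{-1/k_+}$ absorb $\br m^{j-\nu_c}$, so the size is at most $C|a_{ij}|(2\rho_+)^d$.
\item If $d<0$, the polygon gives $j-\nu_c\le d/k_-$, so the size is at most $C/\rho_-$.
\item If $d=0$, then $j\le\nu_c$. The entry is $O(1/K)$ for $j<\nu_c$, and it is $\cT+O(1/K+\eta)$ for $j=\nu_c$.
\end{itemize}
The column therefore has norm $O(\rho_++1/\rho_-+1/K+\eta)$. We choose first $\rho_\pm$, with $\rho_+<R/8$, and then $K$.

\emph{Edge case.} For $d\le d_0$, the entry \eqref{eq:entry} equals
$$
a_{ij}(q)\,\br m^{-(i-kj-w)/k}\,(1+O(1/K))\,.
$$
Here $i-kj-w$ is a nonnegative integer, which vanishes exactly on the edge. For $d>d_0$, the first $d_0$ factors absorb $\br m^{j-\nu_c}$, and the size is at most $C|a_{ij}|(CK^{-1/k})^{d-d_0}$. The column therefore has norm $O(K^{-1/k}+\eta)$.

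This proves 2. Without the condition on $\alpha$ we still have $|[m+\alpha]|\le C|\br m|$, and the same bounds give 1. Apply \eqref{eq:compare} to \eqref{eq:entry} with $M=1+|m|+|d|$. The column $m$ of $A_q-A_1$ then has norm $O(\eta(1+|m|)^2)$ in $\ell^1(v)$, which gives 3.
\end{proof}

Let $P$ be the projection on the coordinates $|m|\le2K^2$. Write $A_q=\cH_q+\cF_qP$, where
$$
\cH_q=\cT+(A_q-\cT)(1-P),\qquad\cF_q=(A_q-\cT)P\,.
$$
By the lemma, $\cH_q(\alpha)$ has a uniformly bounded inverse on both spaces. On the finite dimensional range of $P$, define
$$
U_q=-\cH_q^{-1}\cF_q,\qquad\Delta_q=1-PU_q\,.
$$
Then $U_q$ takes its values in $\ell^1(v')$. Since $\cH_q(U_q-U_1)=\cF_1-\cF_q-(\cH_q-\cH_1)U_1$, we have
\begin{equation}\label{eq:U}
U_q=U_1+O(\eta)\quad\text{in }\ell^1(v)\,.
\end{equation}
We also have $\cH_q^{-1}A_q=1-U_qP$ and $A_qU_q=-\cF_q\Delta_q$.

\subsection{Counting the solutions}

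Let $u$ be a germ at $\alpha_0$ of a meromorphic function with values in $\ell^1(v)$, such that $A_qu$ is holomorphic. The residue of $\sum\Omega(m)u_m(\alpha)x^{\alpha+m}$ is a Floquet solution with exponent $\alpha_0$. This identifies the principal parts of such germs with the Floquet solutions with exponent $\alpha_0$ whose coefficients, divided by $\Omega(m)$, lie in $\ell^1(v)$.

By the last two identities, these principal parts are those of the germs $U_q\Delta_q^{-1}g$, with $g$ holomorphic, and they correspond bijectively to those of $\Delta_q^{-1}g$. By the Smith normal form, their dimension is the order of $\det\Delta_q$ at $\alpha_0$. Their coefficients automatically lie in $\ell^1(v')$.

Let $q=1$. Replacing $\alpha_0$ by $\alpha_0\pm1$ shifts the indices, and this changes the weights only by factors of polynomial growth. Since such factors map $\ell^1(v')$ into $\ell^1(v)$, the zeros of $\det\Delta_1$ and their orders are invariant under integer translations inside $|\alpha|\le2K$.

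There is no zero with $|\alpha-\ii K|\le2$, since by Lemma \ref{lem:dominant} the operator $A_1(\alpha)$ is invertible there. There is none with $|\alpha+\ii K|\le2$ either: repeat the argument with $-K$ in place of $K$, which does not change $|\Omega(m)|$. By Rouch\'e's theorem, the number of zeros in the strip $|\operatorname{Im}\alpha|<K$, modulo $\Z$, is therefore constant under any continuous deformation of $L_1$ along which the lemma holds uniformly.

We deform $L_1$ to a multiple of $x^{i_c}\delta^{\nu_c}$. In the vertex case, let the other coefficients tend linearly to $0$. In the edge case, do this first for the coefficients off the edge. Then move the $\nu_c$ inner zeros of $P_k$ radially to $0$, and the others radially to $\infty$. The operators $\cT$ stay in a compact family of invertible operators, so one value of $K$ serves throughout. The solutions of the final operator are the $(\log x)^j$ with $j<\nu_c$. Hence the number of zeros is $\nu_c$.

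\subsection{Proof of Proposition \ref{prop:floquet}}

Let $c\ge1$. Choose an open rectangle of width $1$ and height $2K$ containing $\nu_c$ zeros of $\det\Delta_1$. Let $\cC$ be a union of small disjoint circles around these zeros, contained in the rectangle and avoiding $\Z$. By \eqref{eq:U}, it encloses $\nu_c$ zeros of $\det\Delta_q$. The series
\begin{equation}\label{eq:f}
f=\frac1{2\pi\ii}\oint_\cC\sum_m\Omega(m)\,u_m(\alpha)\,x^{\alpha+m}\,d\alpha,\qquad u=U_q\Delta_q^{-1}g\,,
\end{equation}
with $g$ holomorphic, thus form a space of solutions of dimension $\nu_c$. It is stable under the monodromy, which multiplies $g$ by $e^{2\pi\ii\alpha}$.

Fix $\nu_c$ functions $g$ that give a basis for $q=1$, and let $F_c(q)$ be the row of the corresponding series. On $\cC$ we have $u(q)=u(1)+O(\eta)$ in $\ell^1(v)$. The principal parts determine, and are determined by, the moments $\oint\alpha^ju_m\,d\alpha$ over the circles of $\cC$. These moments are continuous in $q$, so the entries of $F_c(q)$ remain independent. This proves (a).

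Let $c=0$. Then $\cH_q(0)$ is lower triangular with nonzero diagonal, and so is its inverse. The sequence $u_m=y_m(q)/\Omega(m)$, extended by $0$ for $m<0$, satisfies $A_q(0)u=0$ coordinatewise. Hence $u=U_q(0)Pu$. So $u$ lies in $\ell^1(v)$ and differs from its value at $q=1$ by $O(\eta)$. Dividing it by $\alpha$, we may write $\hat y_q$ in the form \eqref{eq:f}, with $\cC$ a small circle around $0$.

We now choose the radii. Take $\vr_c^+>\vr_c$ larger than the number $\rho_-$ of index $c$, and smaller than its $\rho_+$ in the edge case. Take $\vr_c^-<\vr_c$ smaller than the number $\rho_+$ of index $c-1$, and larger than its $\rho_-$ in the edge case.

\emph{Proof of (b) and (d).} Here $k$ is $k_-$ or $k_+$. Define $\Omega^*$ like $\Omega$, with both slopes equal to $k$. For any $\lambda'>1$ and $t>0$, for $q$ close to $1$ and $\alpha\in\cC$, we have
$$
\Big|\frac{\Omega^*(m)}{G_q(\alpha+m)}\Big|\le C\lambda'^{|m|},\qquad\Big|\frac{\Omega^*(m)}{\Omega^*(m+l)}\Big|\le Ct^l\quad(l\ge0)\,.
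$$
Moreover $|\Omega(m)/\Omega^*(m)|$ equals $1$ on a half line where $k_\pm=k$, and it is $O(t^{|m|})$ on a half line where $k_\pm\neq k$. The first bound follows from $G_q(s)=[s]G_q(s-k)$ and \eqref{eq:slow}. The others hold because, for small $h$, $|\br m|$ exceeds any given constant for all but a bounded number of indices. Consequently
$$
\Big|\frac{\Omega(m)\,\xi^{\alpha+m+l}}{G_q(\alpha+m+l)}\Big|\le C\,v(m)\,\lambda_1^{-|m|}\,(R/8)^l\qquad\text{for some }\lambda_1>1\,.
$$
This holds locally uniformly on the region where $|\xi|>\rho_-$ if $k=k_-$, and $|\xi|<\rho_+$ if $k=k_+$. It gives the convergence and the bound in (b). The comparison with $q=1$ follows from \eqref{eq:compare} with $M=1+|m|+l$, from $G_1/G_q=1+O(h)$ on $\cC$, and from $u(q)=u(1)+O(\eta)$. For (d), argue in the same way with $c=N$, $l=0$ and $G_q=\Omega^*=1$.

\emph{Proof of (c).} Fix $q\ne1$. As $m\to+\infty$, $\br m$ tends geometrically to $1/\ve$. As $m\to-\infty$, $q^{-m}\br m$ tends geometrically to $-q^{\ii K}/\ve$. Hence, for $m\ge0$,
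$$
|\Omega(m)|\le C_q|\ve|^{-m/k_+},\qquad|\Omega(-m)|\le C_q\,|\ve q^{-\ii K}|^{m/k_-}\,|q|^{m(m-1)/(2k_-)}\,.
$$
So \eqref{eq:f} converges absolutely for $0<|x|<\rho_+|\ve|^{1/k_+}$.

Let $c\ge1$ and $k=k_-$. At $x=\ve^{1/k}\xi q^j$, and apart from the factor $x^\alpha$, the terms of positive index have a bounded sum. Those of negative index contribute at most
$$
C_q\sum_{m}|\rho/\xi|^m|q|^{m^2/(2k)-mj}\le C_q\,|\rho/\xi|^{kj}|q|^{-kj^2/2},\qquad\rho=\rho_-(1+O(h))\,,
$$
as one sees by substituting $m=kj+m'$. The factor $x^\alpha$ is $O(e^{C|h|j})$. The series of absolute values is thus of type $(k_-,\rho_-(1+O(h)))$, and hence of every type with a larger slope. For $c=0$ it is bounded. All these bounds are locally uniform. This proves (c), whose last assertion follows from Fubini's theorem.

\emph{Proof of (e).} Take $c=N$, so that $\Omega(m)=1$ for $m\ge0$, and recall that $\rho_+<R$. If $\hat y_q$ converges on $|x|<R$, then $u=(y_m(q))$ lies in $\ell^1(v)$ and $A_q(0)u=0$. So $u=U_q(0)Pu$ is bounded independently of $q$. Letting $q\to1$ gives $\sum|y_m(1)|\rho_+^m<\infty$.\qed

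\section{Comparison with the multisum}\label{app:acc}

We prove the last two statements of Proposition \ref{prop:sums}. Here $q=1$.

We recall \'Ecalle's acceleration (\emph{cf.} \cite{MR}, \cite[Ch.~5 and 6]{Bal}). For $k<k'\le\infty$, put $a=1/(1-k/k')$. There is an entire function $C(t)=\sum C_jt^j$, equal to $e^{-t}$ if $k'=\infty$, such that $|C(t)|\le c_1\exp(-c_2t^a)$ for $t\ge0$, with $c_2>0$, and
$$
\int_0^\infty C(t)\,t^\sigma dt=\frac{\Gamma(1+\sigma)}{\Gamma(1+\sigma k/k')}\qquad(\operatorname{Re}\sigma>-1)\,.
$$
Use the coordinate $t=\xi^k/k$ in the Borel plane of order $k$. In the next plane use $u=(\xi^{k'}/k')^{k/k'}$, or $u=x^k$ if $k'=\infty$. The acceleration of $\phi$ is $u^{-1}\int C(t/u)\phi(t)\,dt$. By definition, the multisum in the direction $d$ is obtained from $\cB_{k_1}\hat y$ by applying the accelerations from $k_1$ to $k_2$, \dots, from $k_r$ to $\infty$, along the direction $d$. At each step the function must continue to a sector around $d$, with growth $O(\exp(A|t|^a))$.

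Let $k$ be a slope and $k'$ the next one. Let $f$ and $f'$ be the series $f_c$ just before the first circle and just after the last circle of slope $k$. Let $\gamma$ be a path that starts at $0$ along a ray, passes through the gates, and ends along a ray. Let $\phi_l$ be the continuation of $\cB_k(x^lf)$ along $\gamma$. With $\cB_\infty$ the identity, we have:

\begin{lemma}
Suppose that $\phi_l=O(\xi^l)$ on the initial ray, for all $l\ge0$. Then, for small $u$ on the final ray,
$$
u^{-1}\int_\gamma C(t/u)\,\phi_l(t)\,dt=\cB_{k'}(x^lf')\,.
$$
\end{lemma}

\begin{proof}
Take $t_0$ far out on the final ray. Beyond $t_0$, by \eqref{eq:f}, the function $\phi_l=\cB_k(x^lf')$ is an absolutely convergent superposition of terms $t^\sigma/\Gamma(1+\sigma)$, where $\sigma=(\alpha+m+l)/k$ and $\alpha\in\cC$. For $m>0$ the coefficient of $t^\sigma$ is $O(C^m\,m!^{1/k'-1/k})$. So the series of absolute values is $O(\exp(A|t|^a))$, and for small $u$ we may integrate it termwise.

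Each term satisfies
$$
\frac1u\int_{t_0}^\infty C(t/u)\frac{t^\sigma dt}{\Gamma(1+\sigma)}=\frac{u^\sigma}{\Gamma(1+\sigma k/k')}-\sum_{j\ge0}\frac{C_j}{u^{j+1}}\,\frac{t_0^{\sigma+j+1}}{(\sigma+j+1)\Gamma(1+\sigma)}\,.
$$
This is clear for $\operatorname{Re}\sigma>-1$, and it follows in general by analytic continuation. The first terms on the right add up to $\cB_{k'}(x^lf')$. The numbers $|\sigma+j+1|$ are bounded below, because $\cC$ avoids $\Z$, so the remaining sums converge absolutely.

It remains to see that these sums cancel the integral from $0$ to $t_0$. By \eqref{eq:rules} we have $d\phi_{l+k}/dt=\phi_l$, and $\phi_{l+k}$ vanishes at $0$. Integration by parts along $\gamma$ gives
$$
\int_0^{t_0}t^j\phi_l\,dt=\sum_{i=0}^j(-1)^i\frac{j!}{(j-i)!}\,t_0^{j-i}\,\phi_{l+k(i+1)}(t_0)\,.
$$
Insert the series at $t_0$ in the right hand side. The term of exponent $\sigma$ contributes $t_0^{\sigma+j+1}/((\sigma+j+1)\Gamma(1+\sigma))$. For $\operatorname{Re}\sigma>-1$ this is the same integration by parts, and the general case again follows by analytic continuation. This is the required cancellation.
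\end{proof}

The hypothesis of the lemma holds for $k=k_1$, since then $f=\hat y$. If $r=1$, the lemma is statement 2 of Proposition \ref{prop:sums}.

Suppose that all the gates equal $d$, and take for $\gamma$ the ray of direction $d$ or a nearby ray. Then $|\phi_l|\le C|t|^{l/k}\exp(A|t|^a)$ on the whole ray, so its acceleration is $O(|u|^{l/k})$. Hence the hypothesis holds again for the next slope. By induction, the successive accelerations of $\cB_{k_1}\hat y$ exist, have the required growth, and end with $f_N$. This is statement 1.\qed

\end{document}
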